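# A short proof of the mean-field approximation for load balancing on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rutten and Mukherjee proved that the stationary occupancy of power-of-$d$ load balancing on a nearly regular bipartite graph with large degrees is close to the classical mean-field fixed point. We give a short, elementary proof. We couple the system with independent stationary birth–death queues. One drift inequality and one variance computation then give both ergodicity and the approximation. The proof also improves their inverse-logarithmic error bound to a polynomial one. A brief separate argument gives the optimal mean-square rate.

## 1. Introduction

### The model

Let $G$ be a bipartite graph between a set $V$ of $N$ servers and a set $W$ of $M$ task types. Write $w\sim v$ for adjacency. Type $w$ has neighbourhood $\mathcal N_w\subseteq V$, of size $n_w\ge1$. Fix $0<\lambda<1$ and an integer $d\ge2$.

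Tasks of each type arrive in independent Poisson processes of rate $\lambda N/M$. A task of type $w$ samples a list of $d$ servers independently and uniformly from $\mathcal N_w$. It joins a shortest sampled queue, with ties broken at random. Service times are independent exponentials with mean one. The queue lengths form a Markov chain $X(t)$ on $\mathbb Z_+^V$.

The relevant graph parameters are

$$
r_v=\frac NM\sum_{w\sim v}\frac1{n_w},\qquad
\rho=\lambda\max_v r_v,\qquad
\phi=\max_v|r_v-1|,\qquad
\gamma=\frac1M\sum_w\frac1{n_w}.
$$

Put $\eta=\max\{\phi^2,\gamma\}$, and note that $1/N\le\gamma\le1$.

For a state $x$, let $q_k(x)$ be the fraction of servers with $x_v\ge k$. Let $q_k^w(x)$ be the same fraction within $\mathcal N_w$. The mean-field fixed point is

$$
q_k^*=\lambda^{(d^k-1)/(d-1)},\qquad\text{so that}\qquad q_0^*=1,\quad q_{k+1}^*=\lambda(q_k^*)^d .
$$

### Previous results

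On the complete graph, convergence of the stationary occupancy to $q^*$ is due to Vvedenskaya, Dobrushin and Karpelevich [9] and to Mitzenmacher [4]. Quantitative versions appear in [3, 10]. Budhiraja, Mukherjee and Wu [1] treated nearly regular graphs on bounded time intervals. Rutten and Mukherjee [6] treated the steady state under an expansion hypothesis. They then removed that hypothesis in the main theorem of [7].

**Theorem A** (Rutten–Mukherjee [7], Theorem 3.1 of the arXiv version). *If $\rho\le\rho_0<1$, then $X$ is ergodic. If also $\eta\le1$, then its stationary law $\pi$ satisfies*

$$
\mathbb E_\pi\sum_{k\ge1}(q_k-q_k^*)^2\le\frac{c}{(\ln(1/\eta))^{\alpha}},
$$

*where $c,\alpha>0$ depend only on $\lambda,\rho_0,d$.*

We know of no other proof of Theorem A, and of no better bound in this generality. Ying's recent steady-state bounds for heterogeneous systems [11] concern finite-state agents that interact through one common field, so they do not cover this model.

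The proof in [7] has five parts:

1. A Foster–Lyapunov argument gives ergodicity and a stationary tail bound.
2. A monotone coupling orders two copies of the chain.
3. Linear programming duality and a nonlinear differential inequality give a mixing estimate.
4. Martingales, Doob's inequality and Grönwall's inequality give a finite-time approximation by an infinite system of differential equations.
5. Mitzenmacher's theorem gives global convergence of that system.

The resulting errors are balanced by choosing a time horizon.

### What is new

**Theorem 1.** *If $\rho\le\rho_0<1$, then $X$ is ergodic and*

$$
\mathbb E_\pi\sum_{k\ge1}|q_k-q_k^*|\le C_1(\phi+\sqrt\gamma),
$$

*where*

$$
C_1=S\Big(1+\frac{2d^2P}{1-\rho_0}\Big),\qquad
S=\sum_{k\ge0}\sqrt{q_k^*}<\infty,\qquad
P=\prod_{k\ge1}(1+dq_k^*)<\infty .
$$

**Theorem 1 implies Theorem A**, with $\alpha=1$ and $c=2C_1$. Indeed, $(q_k-q_k^*)^2\le|q_k-q_k^*|$, and for $\eta\le1$ we have $\phi+\sqrt\gamma\le2\sqrt\eta\le2/\ln(1/\eta)$.

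Section 2 is the whole proof of Theorem 1. It needs no differential equation, mixing estimate, monotonicity or separate Lyapunov argument for stability. It uses two textbook facts about Markov chains with bounded rates. The first is Dynkin's formula. The second is that an irreducible chain is either ergodic, or satisfies $\mathbb P(X(t)=x)\to0$ for every state $x$ [5, §3.6].

Section 3 is not needed for Theorem A. It extracts the optimal rate from the same drift inequality.

**Theorem 2.** *If $\rho\le\rho_0<1$, then*

$$
\mathbb E_\pi\Big(\sum_{k\ge1}|q_k-q_k^*|\Big)^2\le C_2(\phi^2+\gamma),
$$

*where $C_2$ depends only on $\lambda,\rho_0,d$. Hence the bound in Theorem A can be replaced by $2C_2\eta$. This order in $\eta$ is best possible.*

For example, on a biregular graph with task degree $\Delta$, the mean-square error is $O(1/\Delta)$. Theorem A gives $O((\ln\Delta)^{-\alpha})$.

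### Ideas taken from elsewhere

Comparison with independent copies of the limiting particle is the classical approach to propagation of chaos [8]. It is used on graphs, over bounded time intervals, in [1]. The second arrival case in Lemma 3 is the argument by which Luczak and McDiarmid [2, Lemma 2.3] show that shared arrivals do not increase $\ell_1$ distance. Tail sums of differences are used in [7] for two ordered copies of the chain. The weights in Section 3 are in the spirit of Mitzenmacher's potential function [4].

Our main step is to apply tail sums of disagreements directly to the unordered pair formed by the real system and a stationary system of independent queues. Every error term is then evaluated under a product measure.

## 2. Proof of Theorem 1

### 2.1 The coupling

Let

$$
h(s,t)=\sum_{j=0}^{d-1}s^jt^{d-1-j},\qquad\text{so that}\qquad (s-t)h(s,t)=s^d-t^d .
$$

On $[0,1]^2$ we have $0\le h\le d$, and both partial derivatives lie in $[0,d^2/2]$.

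A task of type $w$ joins a queue of length $i$ with probability $(q_i^w)^d-(q_{i+1}^w)^d$. By symmetry, the $n_w(q_i^w-q_{i+1}^w)$ such queues in $\mathcal N_w$ are equally likely to receive it. So if $x_v=i$, the arrival rate at $v$ is

$$
a_v(x)=\frac{\lambda N}{M}\sum_{w\sim v}\frac{h\big(q_i^w(x),q_{i+1}^w(x)\big)}{n_w}. \tag{1}
$$

The same symmetry holds if each task joins the *first* shortest queue on its list. That rule therefore defines the same chain, and we use it from now on.

The mean-field counterpart of (1) is $b_i=\lambda h(q_i^*,q_{i+1}^*)$. The probability distribution $\mu_i=q_i^*-q_{i+1}^*$ on $\mathbb Z_+$ satisfies

$$
\mu_ib_i=\lambda(q_i^*)^d-\lambda(q_{i+1}^*)^d=\mu_{i+1}.
$$

Thus $\mu$ is stationary for the birth–death chain with birth rates $b_i$ and death rate one.

Define a chain $(X,Y)$, started from $X(0)=Y(0)\sim\mu^{\otimes V}$, with the following transitions from state $(x,y)$.

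- **Services.** Each server $v$ has a clock of rate one. When it rings, each of $x_v,y_v$ decreases by one if it is positive.
- **Arrivals.** Tasks arrive and draw their lists as in the model. In $X$, a task joins the first listed server that minimizes $x$. In $Y$, it is offered to the first listed server $v$ that minimizes $y$, and is accepted with probability $\min\{1,b_{y_v}/a_v(y)\}$.
- **Extra tasks.** In $Y$ only, extra tasks join server $v$ at rate $(b_{y_v}-a_v(y))^+$.

Then $X$ is the load balancing chain. In $Y$, offers reach $v$ at rate $a_v(y)$, so $y_v$ increases at total rate exactly $b_{y_v}$. Hence $Y$ consists of independent stationary birth–death chains, and

$$
Y(t)\sim\mu^{\otimes V}\quad\text{for all }t\ge0 .
$$

Call a rejection or an extra task a *correction*. Corrections at $v$ occur at total rate $|a_v(y)-b_{y_v}|$. Let $\mathcal L$ be the generator of $(X,Y)$.

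### 2.2 The drift inequality

For $k\ge0$, let $B_k$ be the set of servers $v$ for which exactly one of $x_v,y_v$ is at least $k$. Put

$$
D_k=\frac{|B_k|}{N},\qquad
T_k=\sum_{j>k}D_j=\frac1N\sum_v\big|(x_v-k)^+-(y_v-k)^+\big| .
$$

In particular, $D_0=0$ and $T_0=\frac1N\sum_v|x_v-y_v|$. The next lemma shows that, apart from corrections, disagreement above level $k$ can be created only by disagreement at level $k$.

**Lemma 3.** *For every $k\ge0$ and every state $(x,y)$,*

$$
\mathcal LT_k\le-D_{k+1}+\rho_0(1+dq_k^*)D_k+R_k(y), \tag{2}
$$

*where*

$$
R_k(y)=\frac1N\sum_v|a_v(y)-b_{y_v}|\,\mathbf 1\{y_v\ge k\}+\frac dM\sum_w|q_k^w(y)-q_k^*| .
$$

*Proof.* A service at $v$ turns the $v$-th summand of $T_k$ into the $v$-th summand of $T_{k+1}$. So services contribute $T_{k+1}-T_k=-D_{k+1}$ to $\mathcal LT_k$.

Whatever $x$ is, replacing $y_v$ by $y_v+1$ changes $T_k$ by at most $\mathbf 1\{y_v\ge k\}/N$ in absolute value. So, at the cost of the first term of $R_k$, we may calculate as if all offers were accepted and there were no extra tasks.

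Consider a task of type $w$ with list $v_1,\dots,v_d$. Suppose it joins $u$ in $X$ and $v$ in $Y$. There are three cases.

*Case 1: $x_u<k$ and $y_v<k$.* Then $T_k$ does not change.

*Case 2: $x_u\ge k$ and $y_v\ge k$.* All listed queues have length at least $k$ in both systems, so each listed server $z$ contributes $|x_z-y_z|$ to $NT_k$. If $u=v$, then $T_k$ does not change. If $u\ne v$, then $x_u\le x_v$ and $y_v\le y_u$. These cannot both be equalities, because the two systems break ties in the same order. Adding them gives

$$
(x_u-y_u)+(y_v-x_v)<0 .
$$

So $x_u<y_u$ or $y_v<x_v$. One of the two affected contributions therefore falls by one, while the other rises by at most one. Thus $T_k$ does not increase.

*Case 3: exactly one of $x_u,y_v$ is at least $k$.* Then $T_k$ increases by at most $1/N$. In one system all listed queues have length at least $k$, and in the other some listed queue does not. Hence either $v_1\in B_k$, or else $y_{v_1}\ge k$ and one of $v_2,\dots,v_d$ lies in $B_k$. Write $\beta_w=|B_k\cap\mathcal N_w|/n_w\le1$. Since the samples are independent, Case 3 has probability at most

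$$
\beta_w+(d-1)\,q_k^w(y)\,\beta_w\le(1+dq_k^*)\beta_w+d\,|q_k^w(y)-q_k^*| .
$$

Multiply by the rate $\lambda N/M$ and the increment $1/N$, and sum over $w$. Since

$$
\frac\lambda M\sum_w\beta_w=\frac1N\sum_{v\in B_k}\lambda r_v\le\rho_0D_k ,
$$

the result is at most $\rho_0(1+dq_k^*)D_k$ plus the second term of $R_k$. ∎

### 2.3 The error term

The term $R_k$ involves only the independent queues. Write $\|\cdot\|$ for the norm of $L^2(\mu^{\otimes V})$, and put $\varepsilon=2d^2(\phi+\sqrt\gamma)$.

**Lemma 4.** *For every $k\ge0$, we have $\|R_k\|\le\varepsilon\sqrt{q_k^*}$.*

*Proof.* Let $Y\sim\mu^{\otimes V}$, fix $v$, and condition on $Y_v=i$. By (1),

$$
a_v(Y)-b_i=(r_v-1)b_i+\frac{\lambda N}M\sum_{w\sim v}\frac{h\big(q_i^w(Y),q_{i+1}^w(Y)\big)-h(q_i^*,q_{i+1}^*)}{n_w}.
$$

For $w\sim v$ and any $j$, the variable $n_w(q_j^w(Y)-q_j^*)$ is a constant in $[-1,1]$ plus $n_w-1$ independent centred variables with values in $[-1,1]$. So $q_j^w(Y)-q_j^*$ has conditional $L^2$ norm at most $n_w^{-1/2}$. By the bounds on $h$ and its derivatives, $a_v(Y)-b_i$ has conditional $L^2$ norm at most

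$$
m_v=d\phi+\frac{d^2N}M\sum_{w\sim v}n_w^{-3/2}.
$$

This bound does not depend on $i$, and $\mathbb P(Y_v\ge k)=q_k^*$. Hence $|a_v(Y)-b_{Y_v}|\mathbf 1\{Y_v\ge k\}$ has norm at most $m_v\sqrt{q_k^*}$. The binomial variance formula gives $\|q_k^w-q_k^*\|\le\sqrt{q_k^*/n_w}$. Therefore

$$
\frac{\|R_k\|}{\sqrt{q_k^*}}\le\frac1N\sum_vm_v+\frac dM\sum_wn_w^{-1/2}
=d\phi+\frac{d^2+d}M\sum_wn_w^{-1/2}\le\varepsilon .
$$

The last step uses $\frac1M\sum_wn_w^{-1/2}\le\sqrt\gamma$, which is the Cauchy–Schwarz inequality. ∎

### 2.4 Conclusion

For $t>0$, write

$$
\langle f\rangle_t=\frac1t\int_0^t\mathbb E f(X(s),Y(s))\,ds .
$$

The total jump rate and the jumps of $T_k$ are bounded, and $T_k=0$ at time zero. Dynkin's formula therefore gives

$$
t\,\langle\mathcal LT_k\rangle_t=\mathbb E\,T_k(X(t),Y(t))\ge0 .
$$

By Lemmas 3 and 4,

$$
\langle D_{k+1}\rangle_t\le\rho_0(1+dq_k^*)\langle D_k\rangle_t+\varepsilon\sqrt{q_k^*}.
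$$

Since $D_0=0$, iteration gives $\langle D_{k+1}\rangle_t\le P\varepsilon\sum_{j=0}^k\rho_0^{k-j}\sqrt{q_j^*}$. Summing over $k\ge0$, we obtain

$$
\langle T_0\rangle_t\le\frac{PS\varepsilon}{1-\rho_0}\qquad\text{for all }t>0. \tag{3}
$$

*Ergodicity.* A server with no neighbours empties and stays empty, independently of the others. On the remaining servers $X$ is irreducible, because a list may name the same server $d$ times. If this chain were not ergodic, its number of tasks would tend to infinity in probability, and so $\langle\sum_vx_v\rangle_t\to\infty$. But $\sum_vx_v\le NT_0+\sum_vy_v$, and $\mu$ has finite mean. This contradicts (3). Hence $X$ converges, from every initial state, to a unique stationary law $\pi$.

*The bound.* Let $F(x)=\sum_{k\ge1}|q_k(x)-q_k^*|$. The inequality $|q_k(x)-q_k(y)|\le D_k$ and the binomial variance formula give

$$
F(x)\le T_0(x,y)+F(y),\qquad
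\|F\|\le\sum_{k\ge1}\sqrt{q_k^*/N}\le S\sqrt\gamma . \tag{4}
$$

By (3) and (4), $\langle F(x)\rangle_t\le C_1(\phi+\sqrt\gamma)$ for all $t>0$. As $t\to\infty$, the time-averaged law of $X$ converges to $\pi$. Fatou's lemma gives $\mathbb E_\pi F\le C_1(\phi+\sqrt\gamma)$. This proves Theorem 1, and with it Theorem A. ∎

**Remark.** The proof controls the whole stationary law. The time-averaged laws of $(X,Y)$ are tight as $t\to\infty$, since both marginals converge. By (3), any limit point is a coupling of $\pi$ and $\mu^{\otimes V}$ with

$$
\frac1N\sum_v\mathbb E|X_v-Y_v|\le C_1(\phi+\sqrt\gamma).
$$

## 3. The optimal rate: proof of Theorem 2

### Upper bound

Let $1<\theta<1/\rho_0$. Below, $C$ denotes constants depending only on $\lambda,\rho_0,d,\theta$. Define

$$
c_k=\frac{\theta^k}{\prod_{j=1}^k(1+dq_j^*)},\qquad
\Phi=\sum_{k\ge0}c_kT_k,\qquad
R=\sum_{k\ge0}c_kR_k,
$$

and

$$
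A=\sum_{j\ge1}\theta^{j-1}D_j=\frac1{(\theta-1)N}\sum_v|\theta^{x_v}-\theta^{y_v}| .
$$

At each state the sum defining $\Phi$ is finite. We have $c_0=1$ and $\theta^k/P\le c_k\le\theta^k$. Also $c_k(1+dq_k^*)=\theta c_{k-1}$ for $k\ge1$. Multiplying (2) by $c_k$ and summing gives the first of the following bounds, and the definitions give the others:

$$
\mathcal L\Phi\le-\frac{1-\theta\rho_0}{P}A+R,\qquad
T_0\le\Phi\le\frac\theta{\theta-1}A. \tag{5}
$$

Since $q_k^*$ decays doubly exponentially, Lemma 4 gives $\|R\|\le C\varepsilon$.

Both $\Phi$ and $\Phi^2$ grow at most exponentially in the longest queue. Up to time $t$, the longest queue is at most its initial value plus the number of jumps. Both of these have all exponential moments, the latter because it is dominated by a Poisson variable. So Dynkin's formula applies, and as before

$$
\langle\mathcal L\Phi\rangle_t\ge0,\qquad\langle\mathcal L(\Phi^2)\rangle_t\ge0. \tag{6}
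$$

By (5) and (6), $\langle A\rangle_t\le C\varepsilon$. Moreover $\varepsilon\le C$, since $\gamma\le1$ and $\phi\le1/\lambda$. As $\mu$ has all exponential moments, it follows that

$$
\Big\langle\frac1N\sum_v(\theta^{x_v}+\theta^{y_v})\Big\rangle_t\le C
\qquad\text{for each }\theta\in(1,1/\rho_0). \tag{7}
$$

Now fix $\theta=\rho_0^{-1/3}$, so that (7) also holds with $\theta^2$ in place of $\theta$. Let $\Gamma=\mathcal L(\Phi^2)-2\Phi\mathcal L\Phi$. This is the sum, over all transitions, of the rate times the squared jump of $\Phi$.

A transition changes at most one coordinate of $x$ and one of $y$. Changing $x_v$ by one changes $\Phi$ by at most $\sum_{k\le x_v}c_k/N\le C\theta^{x_v}/N$, and likewise for $y_v$. Each coordinate changes at rate at most $d+1$, because $a_v\le d\lambda r_v\le d$ and $b_i\le d$. Hence

$$
\Gamma\le\frac C{N^2}\sum_v(\theta^{2x_v}+\theta^{2y_v}),
\qquad\text{and so}\qquad
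\langle\Gamma\rangle_t\le\frac CN\le C\gamma .
$$

By (5), $\mathcal L\Phi\le-\kappa\Phi+R$, where $\kappa=(1-\theta\rho_0)(\theta-1)/(P\theta)>0$. Therefore

$$
\mathcal L(\Phi^2)\le-2\kappa\Phi^2+2\Phi R+\Gamma\le-\kappa\Phi^2+\frac{R^2}\kappa+\Gamma .
$$

With (6), this gives $\langle T_0^2\rangle_t\le\langle\Phi^2\rangle_t\le C(\phi^2+\gamma)$. By (4),

$$
\langle F(x)^2\rangle_t\le2\langle T_0^2\rangle_t+2S^2\gamma\le C(\phi^2+\gamma).
$$

Letting $t\to\infty$ and using Fatou's lemma proves the upper bound.

### Optimality

Take the complete bipartite graph, for which $\rho=\lambda$, $\phi=0$ and $\eta=\gamma=1/N$. Put $z_k=q_k-q_k^*$. The fraction $q_1$ rises by $1/N$ at rate $N\lambda(1-q_1^d)$ and falls by $1/N$ at rate $N(q_1-q_2)$. Its drift

$$
g=\lambda(1-q_1^d)-(q_1-q_2)
$$

vanishes at $q^*$. Hence $|g|\le(d+1)|z_1|+|z_2|$, and so $|z_1g|\le(d+2)\sum_kz_k^2$.

In stationarity, the arrival and departure rates agree, so $\mathbb E_\pi q_1=\lambda$. Also, the bounded function $z_1^2$ has mean drift zero. Thus

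$$
-2\,\mathbb E_\pi[z_1g]=\frac1N\mathbb E_\pi\big[\lambda(1-q_1^d)+q_1-q_2\big]\ge\frac\lambda N\mathbb E_\pi[1-q_1]=\frac{\lambda(1-\lambda)}N .
$$

It follows that

$$
\mathbb E_\pi\sum_{k\ge1}(q_k-q_k^*)^2\ge\frac{\lambda(1-\lambda)}{2(d+2)}\,\eta .
$$

So no bound of order $o(\eta)$ holds for all graphs. ∎
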